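\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}
\newcommand{\hyp}[1]{\medskip\noindent\underline{\textbf{Hypothesis (#1)}}\ }

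\begin{document}

\title{Degenerate mean-field stochastic differential equations\\ and associated PDEs under minimal differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We study a mean-field stochastic differential equation with drift $b(x,\mu)$ and possibly degenerate diffusion matrix $a(x,\mu)$, together with the value function $V(t,x,P_\xi)=E[\Phi(X^{t,x,P_\xi}_T,P_{X^{t,\xi}_T})]$. Buckdahn, Li, Peng and Rainer identified $V$ as the unique classical solution of a nonlocal PDE when $b$, $\Phi$ and a square root of $a$ have bounded Lipschitz derivatives of first and second order in $(x,\mu)$. We obtain this identification assuming only that $a$, $b$ and $\Phi$ possess the four derivatives which occur in the PDE itself, and that these are continuous and obey growth bounds. We need no ellipticity, no assumption on a square root of $a$, no modulus of continuity, and no mixed or second order derivative in the measure. The function $V$ belongs to the same class as the data. Examples show that none of the four derivatives can be spared, and that the smaller class of the earlier theorem is not preserved when only $a$ is smooth.

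\bigskip
\noindent{\bf Mathematics Subject Classification:} primary: 60H10; secondary: 35K65, 35R15, 60H30.\\
{\bf Keywords:} McKean--Vlasov equation; value function; PDE of mean-field type; degenerate diffusion; Oleinik's estimate.

\section{Introduction}

Let $(\Omega,\cF,P)$ be a complete probability space with a filtration $(\cF_t)_{t\in[0,T]}$ satisfying the usual conditions, let $\cF_0$ be atomless, and let $B$ be a $d$-dimensional $(\cF_t)$-Brownian motion. For $t\in[0,T]$, $x\in\R^d$ and $\xi\in L^2(\cF_t;\R^d)$ with law $\mu=P_\xi$, we consider the mean-field stochastic differential equation (SDE) and its decoupled version,
\begin{align}
dX^{t,\xi}_s&=b(X^{t,\xi}_s,P_{X^{t,\xi}_s})\,ds+\sigma(X^{t,\xi}_s,P_{X^{t,\xi}_s})\,dB_s,& X^{t,\xi}_t&=\xi,\label{sde1}\\
dX^{t,x,\mu}_s&=b(X^{t,x,\mu}_s,P_{X^{t,\xi}_s})\,ds+\sigma(X^{t,x,\mu}_s,P_{X^{t,\xi}_s})\,dB_s,& X^{t,x,\mu}_t&=x.\label{sde2}
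\end{align}
Buckdahn, Li, Peng and Rainer \cite{BLPR} proved that
\begin{equation}\label{defV}
V(t,x,\mu)=E\big[\Phi(X^{t,x,\mu}_T,P_{X^{t,\xi}_T})\big]
\end{equation}
is the unique classical solution of the partial differential equation (PDE)
\begin{equation}\label{pde}
\begin{aligned}
0={}&\partial_tV(t,x,\mu)+b(x,\mu)\cdot\partial_xV(t,x,\mu)+\tfrac12a(x,\mu):\partial_x^2V(t,x,\mu)\\
&+\int_{\R^d}\Big(b(y,\mu)\cdot\partial_\mu V(t,x,\mu,y)+\tfrac12a(y,\mu):\partial_y\partial_\mu V(t,x,\mu,y)\Big)\mu(dy),\\
V(T&,x,\mu)=\Phi(x,\mu),
\end{aligned}
\end{equation}
where $a=\sigma\sigma^*$. They assume that all derivatives of $\sigma$, $b$ and $\Phi$ of first and second order in $(x,\mu)$, including $\partial_x\partial_\mu$ and $\partial^2_\mu$, exist and are bounded and Lipschitz. The PDE, however, involves $\sigma$ only through $a$, and apart from $\partial_t$ it contains only the four derivatives
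\begin{equation}\label{four}
\partial_x,\qquad \partial_x^2,\qquad \partial_\mu,\qquad \partial_y\partial_\mu .
\end{equation}

Our aim is to show that nothing beyond \eqref{four} is needed. In the case of bounded data, the main result (Theorem \ref{main}) reads as follows.

\begin{quote}\it
Suppose that $a\ge0$, $b$ and $\Phi$ are bounded and continuous, together with their derivatives \eqref{four}. Then \eqref{sde1} with $\sigma=\sqrt a$ has a unique solution, $V$ and its derivatives \eqref{four} are again bounded and continuous, and $V$ is the unique bounded classical solution of \eqref{pde}.
\end{quote}

\noindent The full theorem allows linear growth of $b$ and quadratic growth of $a$ and $\Phi$. It covers all data admitted in \cite{BLPR}, as well as the Landau equation for Maxwellian molecules. Under its hypotheses $\sqrt a$ need not be differentiable in $x$, nor Lipschitz in $\mu$, so that neither the usual construction of $X^{t,\xi}$ nor the differentiation of its trajectories is available.

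The result is optimal in several respects (Section \ref{sec:opt}). Each of the derivatives \eqref{four} is needed, with its continuity, for each of $a$, $b$ and $\Phi$. If $\partial_\mu a$ is only H\"older continuous in $y$, with any exponent below one, even uniqueness for \eqref{sde1} can fail. Finally, the derivatives $\partial_x\partial_\mu V$ and $\partial_\mu^2V$, which \cite{BLPR} also provides, need not exist when $a$ instead of $\sigma$ satisfies the assumptions of that paper.

The closest earlier work besides \cite{BLPR} is that of Chassagneux, Crisan and Delarue \cite{CCD}. They treat the more general forward-backward systems, and they showed that $\partial_\mu^2$ can be avoided, both in the chain rule and in the solution of the PDE. They still require $\sigma$ to be Lipschitz and differentiable, and the second derivatives in $x$ to be Lipschitz. (Their growth conditions on the measure derivatives are of a different form, so the two sets of hypotheses are not nested.) Under uniform ellipticity one can exploit smoothing and treat rougher data; see Crisan and McMurray \cite{CM}, Chaudru de Raynal and Frikha \cite{CF}, and, for higher derivatives, Tse \cite{Ts}. Those results are complementary to ours.

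Our proof builds on three known ideas. The first is Oleinik's estimate \cite{Ol}, \cite[Section 3.2]{SV} for linear degenerate equations. It bounds the second derivatives of a solution by those of $a$, but does not give their continuity. The second is the regularisation argument of Bona and Smith \cite{BS}, by which we obtain this continuity, also with respect to parameters (Proposition \ref{lin}). Preservation of differentiability is known for one-dimensional and for diagonal diffusions \cite{Et,HP}; we have not found the general statement in the literature. The third is the analysis of nonlinear evolutions in the dual of $C^2$ by perturbation series, due to Kolokoltsov \cite{Ko1,Ko2}, who takes the invariance of $C^2$ as a hypothesis and also works with an auxiliary space of smoother functions. We avoid such a space by an exact formula for $V(t,x,\nu)-V(t,x,\mu)$. Manita, Romanov and Shaposhnikov \cite{MRS} already observed that estimates of Oleinik's type give uniqueness for nonlinear Fokker--Planck equations with smooth bounded coefficients, and they suggested Zolotarev's metric for unbounded ones. Theorem \ref{wp} follows this suggestion.

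The paper is arranged as follows. Section 2 introduces the function classes. Section 3 treats the linear equation obtained by freezing the law. Section 4 solves the mean-field SDE, and Section 5 establishes the regularity of $V$. Section 6 contains the It\^o formula and the main theorem, and Section 7 the results on optimality.

\section{Preliminaries}

We write $\jb x=(1+|x|^2)^{1/2}$, $(\varphi,\mu)=\int\varphi\,d\mu$, and $A:H=\mathrm{tr}(AH)$ for symmetric matrices. All tensors carry the Euclidean norm. Let $\cP_2$ be the space of probability measures on $\R^d$ with finite second moment, endowed with the Wasserstein distance $W_2$. We put
\[
M(\mu)=\int\jb y^2\mu(dy),\qquad \cP_2^R=\{\mu\in\cP_2:\ M(\mu)\le R\}.
\]
Convergence in $\cP_2$ is equivalent to weak convergence together with uniform integrability of $|y|^2$ \cite[Theorem 6.9]{Vi}. Hence a set of measures for which $|y|^2$ is uniformly integrable is relatively compact, and we have the following fact.

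\smallskip
\noindent{\bf (F)} If $g_\lambda(z)$ is continuous in $(\lambda,z)$, $|g_\lambda(z)|\le C\jb z^2$, and $\lambda\mapsto\pi_\lambda\in\cP_2$ is continuous, then $\lambda\mapsto(g_\lambda,\pi_\lambda)$ is continuous.
\smallskip

Derivatives in the measure are those of Lions \cite{Ca}. Thus $f:\cP_2\to\R$ is differentiable if $\xi\mapsto f(P_\xi)$ is Fr\'echet differentiable on $L^2(\cF;\R^d)$, and the gradient of this map is $\partial_\mu f(P_\xi,\xi)$. There is at most one jointly continuous version of $\partial_\mu f$, because measures with full support are dense.

\begin{definition}\label{class}
A function $F:\R^d\times\cP_2\to\R$ belongs to $\cC^2$ if

i) $F$, $\partial_xF$, $\partial_x^2F$, a version of $\partial_\mu F(x,\mu,y)$, and $\partial_y\partial_\mu F(x,\mu,y)$ exist and are jointly continuous in their variables;

ii) for every $R$, $\jb y^{-1}|\partial_\mu F|+|\partial_y\partial_\mu F|$ is bounded for $|x|\le R$, $\mu\in\cP_2^R$, $y\in\R^d$.

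\noindent We write $F\in\cC^2_b$ if the five functions in i) are bounded. A function $U(t,x,\mu)$ belongs to $\cC^{0,2}$ if i) holds with joint continuity also in $t\in[0,T]$, and ii) holds uniformly in $t$. It belongs to $\cC^{1,2}$ if, in addition, $\partial_tU$ exists and is continuous. For vectors and matrices these definitions apply to each entry.
\end{definition}

We fix $\theta\in\{0,1\}$. The value $\theta=0$ corresponds to bounded gradients, and $\theta=1$ to gradients of linear growth. Let $\cE$ be the Banach space of all $\varphi\in C^2(\R^d)$ with
\[
\|\varphi\|:=|\varphi(0)|+\sup_y\big(\jb y^{-\theta}|D\varphi(y)|+|D^2\varphi(y)|\big)<\infty .
\]
A family $(\varphi_\lambda)$, indexed by a compact metric space, is called \emph{regular} if it is bounded in $\cE$ and if $D^j\varphi_\lambda(y)$ is continuous in $(\lambda,y)$ for $j=0,1,2$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0<\omega(1)$. We put
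\[
[\varphi]_\omega=\sup_{y\ne y'}\frac{|D^2\varphi(y)-D^2\varphi(y')|}{\omega(|y-y'|)}.
\]

For $F\in\cC^2$ and $\mu,\nu\in\cP_2$ we define a function of $y$ by
\[
\delta F(x,\mu,\nu)(y)=\int_0^1\!\!\int_0^1\partial_\mu F\big(x,\mu+\ell(\nu-\mu),\ell'y\big)\cdot y\,d\ell'\,d\ell,\qquad \delta F(x,\mu):=\delta F(x,\mu,\mu).
\]
Thus $\delta F(x,\mu,\nu)$ is the average of $\delta F(x,\cdot)$ over the segment from $\mu$ to $\nu$. The next lemma is a version of the known link between Lions' derivative and the linear functional derivative \cite[Section 5.4]{CD}. We give a proof, since no Lipschitz condition is at our disposal.

\begin{lemma}\label{flat}
{\rm i)} If $F\in\cC^2$, then $D\,\delta F(x,\mu)=\partial_\mu F(x,\mu,\cdot)$ and
\begin{equation}\label{twopoint}
F(x,\nu)-F(x,\mu)=\big(\delta F(x,\mu,\nu),\nu-\mu\big).
\end{equation}
{\rm ii)} Let $f:\cP_2\to\R$ satisfy $f(\nu)-f(\mu)=(w_{\mu,\nu},\nu-\mu)$, where $\|w_{\mu,\nu}\|$ is bounded on each $\cP_2^R\times\cP_2^R$ and $Dw_{\mu,\nu}(y)$ is continuous in $(\mu,\nu,y)$. Then $f$ is differentiable and $\partial_\mu f(\mu,y)=Dw_{\mu,\mu}(y)$.
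\end{lemma}

\begin{proof}
i) We suppress $x$. Let $\xi,\eta,\zeta\in L^2$ with $P_\zeta=m$. Passing to copies, we may choose an event $\Omega_h$ of probability $h$ which is independent of $(\xi,\eta,\zeta)$. Put $\xi_\ell=\xi+\ell(\eta-\xi)$ and $Z_\ell=\zeta1_{\Omega_h^c}+\xi_\ell1_{\Omega_h}$. Differentiating $F(P_{Z_\ell})$ in $\ell$, we find
\[
\frac{F((1-h)m+hP_\eta)-F((1-h)m+hP_\xi)}h=\int_0^1E\big[\partial_\mu F(P_{Z_\ell},\xi_\ell)\cdot(\eta-\xi)\big]d\ell .
\]
As $h\downarrow0$ this tends to $J(\xi,\eta):=\int_0^1E[\partial_\mu F(m,\xi_\ell)\cdot(\eta-\xi)]d\ell$, by dominated convergence. For constants $y,y'$, the form of the left-hand side shows that
\[
J(y,y')=J(0,y')-J(0,y)=\delta F(m)(y')-\delta F(m)(y).
\]
Hence $D\,\delta F(m)=\partial_\mu F(m,\cdot)$, and so $J(\xi,\eta)=(\delta F(m),P_\eta-P_\xi)$ in general. Now take $P_\xi=m=m_\ell:=\mu+\ell(\nu-\mu)$, $\ell<1$, and $P_\eta=\nu$. We see that the continuous function $\ell\mapsto F(m_\ell)$ has the right derivative $(\delta F(m_\ell),\nu-\mu)$. This derivative is continuous in $\ell$, and integration gives \eqref{twopoint}.

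ii) For $\mu=P_\xi$ and $\nu=P_{\xi+\eta}$, Taylor's formula gives $f(\nu)-f(\mu)=E[Dw_{\mu,\nu}(\xi)\cdot\eta]+O(E|\eta|^2)$. As $\eta\to0$ in $L^2$, we have $Dw_{\mu,\nu}(\xi)\to Dw_{\mu,\mu}(\xi)$ in $L^2$ by dominated convergence.
\end{proof}

In particular, $\|\delta F(x,\mu)\|=\sup_y(\jb y^{-\theta}|\partial_\mu F(x,\mu,y)|+|\partial_y\partial_\mu F(x,\mu,y)|)$.

\section{Second order derivatives when the law is frozen}

In this section we consider the operators $L_s=\beta(s,x)\cdot D+\frac12\alpha(s,x):D^2$, $s\in[0,T]$. The coefficients may depend on a parameter $\lambda$ in a compact metric space $\Lambda$, which we usually do not display. For $p\in\R^d$ we write $\alpha[p]=p\cdot\alpha p$.

\hyp{L} The matrix $\alpha$ is symmetric and nonnegative. The functions $\alpha,\beta$ and their $x$-derivatives up to order two are continuous in $(\lambda,s,x)$. For some $K$ and all unit vectors $p$,
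\begin{gather}
|\beta|^2+|\alpha|\le K\jb x^2,\qquad |D\beta|+\jb x^\theta|D^2\beta|\le K,\notag\\
|D\alpha[p]|^2\le K\alpha[p],\qquad |D^2\alpha[p]|^2\le K\big(1+(1-\theta)\alpha[p]\big).\label{struct}
\end{gather}

A nonnegative function $g\in C^2(\R^d)$ satisfies $|Dg|^2\le2g\sup|D^2g|$. Therefore \eqref{struct} holds whenever $D^2\alpha$ is bounded. The slightly more general form serves to include $\alpha=\sigma\sigma^*$ with unbounded $\sigma$. In this section $\sigma$ stands for $\sqrt\alpha$, and $C$ depends only on $d$, $T$ and $K$ unless we say otherwise. The first lemma is essentially classical \cite[Sections 3.2 and 5.2]{SV}.

\begin{lemma}\label{root}
Under {\rm(L)}, $\sigma$ is Lipschitz in $x$ with constant $C$, and for all symmetric matrices $H$,
\begin{equation}\label{ol}
|\partial_i\alpha:H|\le C|\sigma H|,\qquad |\partial_i\partial_j\alpha:H|\le C\big(|H|+(1-\theta)|\sigma H|\big).
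\end{equation}
\end{lemma}

\begin{proof}
Write $H=\sum_kh_k\,p_k\otimes p_k$ with orthonormal $p_k$. Then $\partial_i\alpha:H=\sum_kh_k\partial_i\alpha[p_k]$, likewise for $\partial_i\partial_j\alpha$, and $|\sigma H|^2=\sum_kh_k^2\alpha[p_k]$. So \eqref{ol} follows from \eqref{struct}.

For the Lipschitz bound we may assume $\alpha>0$, on replacing $\alpha$ by $\alpha+\ep I$ and letting $\ep\downarrow0$. Then $\partial_i\sigma\,\sigma+\sigma\,\partial_i\sigma=\partial_i\alpha$. At a given point choose an orthonormal basis $(p_k)$ with $\sigma p_k=s_kp_k$. In this basis $(\partial_i\sigma)_{kl}=(\partial_i\alpha)_{kl}/(s_k+s_l)$. By \eqref{ol} with $H=p_k\otimes p_l+p_l\otimes p_k$, this is bounded by $C$.
\end{proof}

Consequently the equation $dX_q=\beta(q,X_q)dq+\sigma(q,X_q)dB_q$, $X_s=x$, has a unique solution $X^{s,x}$. By the standard estimates for Lipschitz equations, $X^{s,x}_r$ is continuous in $L^2$ with respect to $(\lambda,s,r,x)$, and
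\begin{equation}\label{mom}
E\Big[\sup_{q\in[s,T]}\jb{X^{s,x}_q}^k\Big]\le C_k\jb x^k,\qquad k\ge1 .
\end{equation}
We put $P_{s,r}f(x)=E[f(X^{s,x}_r)]$ for $0\le s\le r\le T$.

Let us call a function of $(s,x)$ \emph{smooth} if it is infinitely differentiable in $x$, and if each of its $x$-derivatives of order $\ge0$ is continuous and has polynomial growth, uniformly in $s$. We use the following classical result \cite[Chapter 2, Sections 8 and 9]{Kr}. If $\sigma,\beta$ are smooth and uniformly Lipschitz in $x$, and $f$ is smooth, then $u(s,x)=P_{s,r}f(x)$ is smooth and solves $\partial_su+L_su=0$.

The next lemma is Oleinik's estimate in a pointwise form. For $I=(i_1,\dots,i_k)$ we write $v_I=\partial_{i_1}\cdots\partial_{i_k}v$.

\begin{lemma}\label{bern}
Assume {\rm(L)}. Let $\alpha,\beta,v,F$ be smooth, with $\partial_sv+L_sv+F=0$ on $[0,r]\times\R^d$. Put $\Gamma_0=N_0=0$ and, for $k\ge1$,
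\begin{gather*}
\Gamma_k=\sum_{I\in\{1,\dots,d\}^k}|\sigma Dv_I|^2,\qquad N_k(s,x)=|D^kv(s,x)|^2+E\int_s^r\Gamma_k(q,X^{s,x}_q)\,dq,\\
G_k=\sum_{j=3}^k|D^j\alpha|^2|D^{k+2-j}v|^2+\sum_{j=2}^k|D^j\beta|^2|D^{k+1-j}v|^2 .
\end{gather*}
Then, for $1\le k\le4$,
\begin{equation}\label{Nk}
N_k\le C(1-\theta)N_{k-1}+CE\Big[|D^kv(r,X^{s,x}_r)|^2+\int_s^r\big(|D^kF|^2+G_k\big)(q,X^{s,x}_q)\,dq\Big].
\end{equation}
\end{lemma}

\begin{proof}
By Leibniz' rule, with $J$ running over the nonempty subsets of the $k$ positions of $I$,
\[
(\partial_s+L_s)v_I=-F_I-\sum_J\Big(\beta_J\cdot Dv_{I\setminus J}+\tfrac12\alpha_J:D^2v_{I\setminus J}\Big).
\]
We apply \eqref{ol} with $H=D^2v_{I\setminus J}$. The terms containing one derivative of $\alpha$ are bounded by $C\Gamma_k^{1/2}$. Those containing two are bounded by $C|D^kv|+C(1-\theta)\Gamma_{k-1}^{1/2}$. The terms containing one derivative of $\beta$ are bounded by $C|D^kv|$, and the remaining terms of the sum by $CG_k^{1/2}$. Hence, by Young's inequality,
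\begin{align*}
(\partial_s+L_s)|D^kv|^2&=\Gamma_k+2\sum_Iv_I(\partial_s+L_s)v_I\\
&\ge\tfrac12\Gamma_k-C_0|D^kv|^2-C\big(|D^kF|^2+G_k+(1-\theta)\Gamma_{k-1}\big).
\end{align*}
Apply It\^o's formula to $e^{C_0(q-s)}|D^kv(q,X^{s,x}_q)|^2$. By \eqref{mom} the stochastic integral is a martingale, and taking expectations gives \eqref{Nk}.
\end{proof}

\begin{proposition}\label{lin}
Assume {\rm(L)}.

{\rm i)} For $f\in\cE$ we have $\|P_{s,r}f\|\le C\|f\|$. The function $u(s,x)=P_{s,r}f(x)$ is of class $C^{1,2}$ on $[0,r]\times\R^d$, and $\partial_su+L_su=0$.

{\rm ii)} If $(f_\lambda)$ is a regular family, then so is $(P^\lambda_{s,r}f_\lambda)$, indexed by $(\lambda,s,r)$.

{\rm iii)} If $\theta=0$ and $|D^2\alpha|+[\alpha]_\omega+[\beta]_\omega\le K$ for a modulus $\omega$, then $[P_{s,r}f]_\omega\le C_\omega(\|f\|+[f]_\omega)$.
\end{proposition}

\begin{proof}
Let $f=f_\lambda$ be a regular family; a single function is a special case. For functions $g^\ep$ of $(\lambda,s,r,x)$, $\ep\in(0,1]$, we write $g^\ep=O$ if $|g^\ep|\le c(\ep)\jb x^k$ for some $k$ and some bounded function $c$. We write $g^\ep=o$ if, moreover, $c(\ep)\to0$ as $\ep\to0$. A family which is $O$, and which tends to zero uniformly when $x$ is restricted to any ball, is $o$. Further, $O\cdot o=o$, and by \eqref{mom} both properties survive the expectations occurring in \eqref{Nk}.

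\step1 Regularisation.

Let $\rho\ge0$ be an even $C^\infty$ probability density supported in the unit ball, and $\rho_\ep=\ep^{-d}\rho(\cdot/\ep)$. With convolution in $x$, put
\[
\alpha^\ep=\rho_\ep*\alpha+\ep^2I,\qquad\beta^\ep=\rho_\ep*\beta,\qquad f^\ep=\rho_\ep*f .
\]
By Jensen's inequality, $(\alpha^\ep,\beta^\ep)$ satisfies (L) with $C$ in place of $K$. Also $\|f^\ep\|\le C\|f\|$. For $g\in\{\alpha,\beta,f\}$ we have
\begin{equation}\label{moll}
g^\ep-g=\ep^2O,\quad D(g^\ep-g)=\ep\, O,\quad D^2(g^\ep-g)=o,\quad \ep D^3g^\ep=o,\quad \ep^2D^4g^\ep=o .
\end{equation}
The first two relations follow from Taylor's formula, since $\rho$ is even and $D^2g=O$. The others follow from the uniform continuity of $D^2g$ on compact sets and from
\[
\ep^jD^{j+2}g^\ep(x)=\int D^j\rho(z)\otimes\big(D^2g(x-\ep z)-D^2g(x)\big)dz,\qquad j=1,2 .
\]
Since $\alpha^\ep\ge\ep^2I$, the root $\sqrt{\alpha^\ep}$ is smooth, and it is Lipschitz by Lemma \ref{root}. Thus $u^\ep=P^\ep_{s,r}f^\ep$ is smooth and solves $\partial_su^\ep+L^\ep_su^\ep=0$.

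\step2 Estimates for $u^\ep$.

We use Lemma \ref{bern} with $v=u^\ep$ and $F=0$. As $G_1=0$, we obtain $N_1\le C\|f\|^2\jb x^{2\theta}$. Then $G_2=|D^2\beta^\ep|^2|Du^\ep|^2\le C\|f\|^2$. Since the term $N_1$ is absent from \eqref{Nk} when $\theta=1$, it follows that $N_2\le C\|f\|^2$. With \eqref{mom} this gives
\begin{equation}\label{c2}
\|u^\ep\|\le C\|f\| .
\end{equation}
Next,
\[
G_3=\big(|D^3\alpha^\ep|^2+|D^2\beta^\ep|^2\big)|D^2u^\ep|^2+|D^3\beta^\ep|^2|Du^\ep|^2 .
\]
By \eqref{moll} we have $\ep^2G_3=o$, and hence $\ep^2N_3=o$. Using this in
\[
G_4=\big(|D^3\alpha^\ep|^2+|D^2\beta^\ep|^2\big)|D^3u^\ep|^2+\big(|D^4\alpha^\ep|^2+|D^3\beta^\ep|^2\big)|D^2u^\ep|^2+|D^4\beta^\ep|^2|Du^\ep|^2,
\]
we get $\ep^4G_4=o$, and hence $\ep^4N_4=o$. In particular,
\begin{equation}\label{c4}
\ep D^3u^\ep=o,\qquad \ep^2D^4u^\ep=o .
\end{equation}

\step3 Convergence with two derivatives.

Let $0<\ep'<\ep$; all relations in this step are uniform in $\ep'$. The difference $v=u^{\ep'}-u^\ep$ solves
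\[
\partial_sv+L^{\ep'}_sv+F=0,\qquad F=(L^{\ep'}_s-L^\ep_s)u^\ep,\qquad v(r,\cdot)=f^{\ep'}-f^\ep .
\]
The source involves only the more strongly regularised of the two solutions. For $k=0,1,2$,
\[
|D^kF|\le C\sum_{j=0}^k\Big(|D^j(\alpha^{\ep'}-\alpha^\ep)|\,|D^{k+2-j}u^\ep|+|D^j(\beta^{\ep'}-\beta^\ep)|\,|D^{k+1-j}u^\ep|\Big).
\]
By \eqref{moll}, \eqref{c2} and \eqref{c4}, each product is $o$. The three critical ones, for $k=2$ and $j=0,1,2$, have the form $(\ep^2O)(\ep^{-2}o)$, $(\ep\, O)(\ep^{-1}o)$ and $o\cdot O$. Also $D^kv(r,\cdot)=o$ for $k\le2$. It\^o's formula therefore gives $v=o$. Lemma \ref{bern}, applied to $L^{\ep'}$, gives first $N_1=o$ and then, since $G_2\le C|Dv|^2$, also $N_2=o$. Thus
\begin{equation}\label{cauchy}
D^k(u^{\ep'}-u^\ep)=o,\qquad k=0,1,2 .
\end{equation}

\step4 Proof of i) and ii).

For fixed $\ep$, the function $u^\ep$ is continuous in $(\lambda,s,r,x)$, by the $L^2$-continuity of the diffusion and (F). Its $x$-derivatives up to order three are locally bounded in $x$, uniformly in $(\lambda,s,r)$. By the Arzel\`a--Ascoli theorem, $Du^\ep$ and $D^2u^\ep$ are therefore continuous in $(\lambda,s,r,x)$ as well. By \eqref{c2} and \eqref{cauchy}, $u^\ep$ converges, locally uniformly with two derivatives, to a regular family $u$ with $\|u\|\le C\|f\|$. Passing to the limit in $u^\ep(s)=f^\ep+\int_s^rL^\ep_qu^\ep(q)dq$, we see that $u$ is of class $C^{1,2}$ and solves the backward equation. It\^o's formula identifies $u$ with $P_{s,r}f$.

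\step5 Proof of iii).

We may assume $\|f\|+[f]_\omega\le1$. In \eqref{moll} each $O$ is now bounded by $C$ and each $o$ by $C\omega(\ep)$, and $\ep\le\omega(\ep)/\omega(1)$ by concavity. The computations of Steps 2 and 3 then give
\[
\ep|D^3u^\ep|+\ep^2|D^4u^\ep|\le C_\omega\,\omega(\ep),\qquad |D^2(u-u^\ep)|\le C_\omega\,\omega(\ep).
\]
If $|x-x'|=\ep\le1$, we deduce $|D^2u(x)-D^2u(x')|\le3C_\omega\,\omega(\ep)$. For $|x-x'|>1$ we use i).
\end{proof}

\section{The mean-field stochastic differential equation}

We now state the assumptions on the coefficients of \eqref{sde1}.

\hyp{H.1} The functions $a$ and $b$ belong to $\cC^2$, the matrix $a$ is symmetric and nonnegative, and
\begin{equation}\label{growth}
|b(x,\mu)|^2+|a(x,\mu)|\le K\big(\jb x^2+M(\mu)\big).
\end{equation}
For every $R$ there is $K_R$ such that, for all $x\in\R^d$, $\mu\in\cP_2^R$ and unit vectors $p$,

i) $|\partial_xb|+\jb x^\theta|\partial_x^2b|\le K_R$, \ $|\partial_xa[p]|^2\le K_R\,a[p]$, \ $|\partial^2_xa[p]|^2\le K_R(1+(1-\theta)a[p])$;

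ii) $\|\delta b(x,\mu)\|\le K_R\jb x$ \ and \ $\|\delta a(x,\mu)\|\le K_R\jb x^2$.

\begin{remark}
The two conditions on $a$ in i) hold whenever $\partial_x^2a$ is bounded. In particular, all $a,b\in\cC_b^2$ with $a\ge0$ satisfy (H.1) with $\theta=0$.

The same is true if $a=\sigma\sigma^*$ and $(\sigma,b)$ satisfies the assumptions of the main theorem of \cite{BLPR}, even when $\sigma$ and $b$ are unbounded. Indeed, differentiating $a[p]=|\sigma^*p|^2$ gives i), and $|\partial_\mu a|+|\partial_y\partial_\mu a|\le C|\sigma(x,\mu)|$ gives ii).
\end{remark}

\begin{example}\label{exs}
The following coefficients satisfy (H.1) and are not covered by \cite{BLPR}.

a) Let $d=1$, $b=0$ and $a(\mu)=\int\sin^2y\,\mu(dy)$. No factor $\sigma$ of $a$, with any number of columns, is differentiable at $\delta_0$. Otherwise we would have $\sigma(P_\xi)=o(|\xi|_{L^2})$ for centred $\xi$, whereas $|\sigma(P_\xi)|=|\sin h|$ if $\xi=\pm h$.

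b) Let $d=1$, $b=0$ and $a(\mu)=|\int\sin y\,\mu(dy)|^\gamma$ with $1<\gamma<2$. Then $a\in\cC^2_b$. Since $\sqrt{a(\delta_h)}=|\sin h|^{\gamma/2}$, no factor of $a$ is Lipschitz. Moreover, $\partial_\mu^2a$ does not exist at $\delta_0$.

c) The Landau equation for Maxwellian molecules has, for $d\ge2$ and up to constants,
\[
a(x,\mu)=\int\big(|x-y|^2I-(x-y)\otimes(x-y)\big)\mu(dy),\qquad b(x,\mu)=-(d-1)\int(x-y)\mu(dy).
\]
Here (H.1) holds with $\theta=1$.
\end{example}

Assume (H.1) and let $\sigma=\sqrt a$. Other factors are discussed in Remark \ref{factor}. Constants $C_R$ may depend on $R$, $d$, $T$ and the constants in the hypotheses. For $\mu\in\cP_2$ let
\[
L_\mu=b(\cdot,\mu)\cdot D+\tfrac12a(\cdot,\mu):D^2 .
\]
If $m\in C([0,T];\cP_2^R)$, then $(L_{m_s})$ satisfies (L), with a constant depending only on $R$. The same holds for families of such curves which depend continuously on a parameter in a compact space. We denote the corresponding operators by $P^m_{s,r}$, and by $Y^m$ the solution of
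\[
dY_s=b(Y_s,m_s)\,ds+\sigma(Y_s,m_s)\,dB_s,\qquad Y_0\in L^2(\cF_0;\R^d).
\]

For $\mu,\nu,\pi\in\cP_2$ and $\varphi\in\cE$ we define a function of $y$ by
\[
\cK(\mu,\nu,\pi)\varphi\,(y)=\int\Big(\delta b(z,\mu,\nu)(y)\cdot D\varphi(z)+\tfrac12\delta a(z,\mu,\nu)(y):D^2\varphi(z)\Big)\pi(dz).
\]
Derivatives in $y$ fall only on the coefficients, so $\cK$ does not lose regularity. Indeed, since $\cP_2^R$ is convex, (H.1) ii) gives
\begin{equation}\label{Kbound}
\|\cK(\mu,\nu,\pi)\varphi\|\le C_RM(\pi)\|\varphi\|,\qquad\mu,\nu\in\cP_2^R .
\end{equation}
By (F), $\cK$ maps regular families to regular families when $\mu,\nu,\pi$ depend continuously on the parameter.

\begin{lemma}\label{dual}
Let $m,m'\in C([0,T];\cP_2^R)$, and let $\pi_s$ be the law of $Y^{m'}_s$. Then, for $\varphi\in\cE$ and $r\in[0,T]$,
\begin{equation}\label{duality}
(\varphi,\pi_r)=(P^m_{0,r}\varphi,\pi_0)+\int_0^r\big(\cK(m_s,m'_s,\pi_s)P^m_{s,r}\varphi,\ m'_s-m_s\big)ds .
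\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{lin} we may apply It\^o's formula to $P^m_{s,r}\varphi(Y_s^{m'})$. The integrand of the stochastic integral is dominated by $C\sup_s\jb{Y^{m'}_s}^2\in L^1$, so this integral is a martingale. Hence
\[
(\varphi,\pi_r)=(P^m_{0,r}\varphi,\pi_0)+\int_0^r\big((L_{m'_s}-L_{m_s})P^m_{s,r}\varphi,\pi_s\big)ds .
\]
We conclude by \eqref{twopoint}, applied to $a$ and $b$, and Fubini's theorem.
\end{proof}

We use the distance of Zolotarev type $\varrho(\mu,\nu)=\sup\{(\varphi,\nu-\mu):\|\varphi\|\le1\}$. It is a metric on $\cP_2$, and $\varrho\le2\sqrt R\,W_2$ on $\cP_2^R$.

\begin{theorem}\label{wp}
Assume {\rm(H.1)}. For all $t\in[0,T]$ and $\xi\in L^2(\cF_t;\R^d)$, equation \eqref{sde1} has a unique continuous adapted solution with $E[\sup_s|X^{t,\xi}_s|^2]<\infty$. Its laws have the form $P_{X^{t,\xi}_s}=S_{s-t}P_\xi$, where $(s,\mu)\mapsto S_s\mu$ is continuous from $[0,T]\times\cP_2$ to $\cP_2$. Moreover, $S_{s+r}=S_sS_r$ for $s+r\le T$, and
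\[
M(S_s\mu)\le C\,M(\mu),\qquad \varrho(S_s\mu,S_s\nu)\le C_R\,\varrho(\mu,\nu),\qquad\mu,\nu\in\cP_2^R .
\]
\end{theorem}

\begin{proof}
The coefficients do not depend on time, so we may take $t=0$. Let $\mu=P_\xi$ and $Y^m_0=\xi$. The curve $\cT_\mu m:=(P_{Y^m_s})_{s\in[0,T]}$ depends only on $\mu$ and $m$. The solutions of \eqref{sde1} are exactly the processes $Y^m$ with $\cT_\mu m=m$.

\step1 Moments and compactness.

By It\^o's formula and \eqref{growth}, there is $c=c(K,d)$ such that
\[
M((\cT_\mu m)_s)\le M(\mu)+c\int_0^s\big(M((\cT_\mu m)_q)+M(m_q)\big)dq .
\]
Let $\cM_\mu$ be the closed set of continuous curves with $M(m_s)\le e^{2cs}M(\mu)$ for all $s$. By Gronwall's lemma, $\cT_\mu$ maps $\cM_\mu$ into itself, and every fixed point lies in $\cM_\mu$.

Let $\mu$ vary in a compact set $\cQ\subset\cP_2$, and let $m\in\cM_\mu$. With a constant $C$ depending on $\cQ$ we have $E|Y^m_s-Y^m_{s'}|^2\le C|s-s'|$. Also, by \eqref{mom} with $k=2$ and $k=4$, applied conditionally on $\xi$,
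\[
E\big[\jb{Y^m_s}^2\,1_{\{\jb{Y^m_s}>n\}}\big]\le C\int\jb y^2\min\big(1,n^{-2}\jb y^2\big)\mu(dy).
\]
The right-hand side tends to zero as $n\to\infty$, uniformly in $\mu\in\cQ$. By the Arzel\`a--Ascoli theorem, $\bigcup_{\mu\in\cQ}\cT_\mu(\cM_\mu)$ is relatively compact in $C([0,T];\cP_2)$.

\step2 The fixed point.

Let $\mu,\nu\in\cP_2^R$, $m\in\cM_\mu$ and $m'\in\cM_\nu$. We use \eqref{duality} with $\pi=\cT_\nu m'$, and subtract $(\varphi,(\cT_\mu m)_r)=(P^m_{0,r}\varphi,\mu)$. Proposition \ref{lin} and \eqref{Kbound} yield
\begin{equation}\label{contr}
\varrho\big((\cT_\mu m)_r,(\cT_\nu m')_r\big)\le C_R\,\varrho(\mu,\nu)+C_R\int_0^r\varrho(m_s,m'_s)\,ds .
\end{equation}
By Gronwall's lemma this gives the uniqueness of the fixed point and the stated Lipschitz estimate.

For existence, let $m^0\equiv\mu$ and $m^{n+1}=\cT_\mu m^n$. By \eqref{contr}, $\sup_s\varrho(m^{n+1}_s,m^n_s)\to0$. By Step 1, a subsequence of $(m^n)$ converges in $C([0,T];\cP_2)$ to some $m\in\cM_\mu$. Along this subsequence, \eqref{contr} shows that
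\[
\varrho((\cT_\mu m)_s,m_s)\le\varrho((\cT_\mu m)_s,m^{n+1}_s)+\varrho(m^{n+1}_s,m^n_s)+\varrho(m^n_s,m_s)\longrightarrow0 .
\]
So $m$ is a fixed point, and we put $S_s\mu=m_s$.

The semigroup property follows from uniqueness. If $\mu_n\to\mu$ in $\cP_2$, the curves $S_\cdot\mu_n$ are relatively compact by Step 1. By the Lipschitz estimate their only limit point is $S_\cdot\mu$. This proves the continuity.
\end{proof}

It follows that \eqref{sde2} has a unique solution, which depends on $\xi$ only through $\mu=P_\xi$. From now on we write $P^\mu_{s,r}$ for $P^m_{s,r}$ with $m=S_\cdot\mu$.

\section{Regularity of the value function}

We impose the following condition on the terminal function.

\hyp{H.2} The function $\Phi$ belongs to $\cC^2$, and for every $R$ there is $K_R$ such that
\[
\|\Phi(\cdot,\mu)\|\le K_R,\qquad\|\delta\Phi(x,\mu)\|\le K_R\jb x^2,\qquad x\in\R^d,\ \mu\in\cP_2^R .
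\]

This holds, for both values of $\theta$, if $\Phi\in\cC^2$ has bounded derivatives \eqref{four}. With $\tau=T-t$, the function \eqref{defV} can be written as $V(t,x,\mu)=P^\mu_{0,\tau}[\Phi(\cdot,S_\tau\mu)](x)$. More generally, the semigroup property of $S$ gives the flow identity
\begin{equation}\label{flow}
V(t+h,x,S_h\mu)=P^\mu_{h,\tau}\big[\Phi(\cdot,S_\tau\mu)\big](x),\qquad0\le h\le\tau .
\end{equation}

We first express the difference of two flows through the difference of their initial values. In this section $\mu_s=S_s\mu$, $\nu_s=S_s\nu$ and $\Delta_s=\nu_s-\mu_s$.

\begin{lemma}\label{res}
Assume {\rm(H.1)}. There are linear operators $Q_r=Q_r^{\mu,\nu}$ on $\cE$ such that, for $r\in[0,T]$, $\varphi\in\cE$ and $\mu,\nu\in\cP_2^R$,
\[
(\varphi,\Delta_r)=(Q_r\varphi,\nu-\mu),\qquad\|Q_r\varphi\|\le C_R\|\varphi\| .
\]
They map regular families to regular families when $(r,\mu,\nu)$ depends continuously on the parameter.
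\end{lemma}

\begin{proof}
Let $A_{s,r}=\cK(\mu_s,\nu_s,\nu_s)P^\mu_{s,r}$. Formula \eqref{duality} with $m=\mu_\cdot$ and $m'=\pi=\nu_\cdot$ reads
\begin{equation}\label{volt}
(\varphi,\Delta_r)=(P^\mu_{0,r}\varphi,\Delta_0)+\int_0^r(A_{s,r}\varphi,\Delta_s)\,ds .
\end{equation}
By Proposition \ref{lin} and the properties of $\cK$, both $P^\mu_{0,r}$ and $A_{s,r}$ have norm at most $C_R$ on $\cE$ and preserve regular families. With integrals taken pointwise in $y$, define
\[
Q_{r,0}\varphi=P^\mu_{0,r}\varphi,\qquad Q_{r,n+1}\varphi=\int_0^rQ_{s,n}A_{s,r}\varphi\,ds .
\]
By induction, $Q_{r,n}$ preserves regular families (substitute $s=\ell r$ in the integral) and has norm at most $C_R(C_Rr)^n/n!$. Thus $Q_r=\sum_{n\ge0}Q_{r,n}$ converges in norm, uniformly in the parameters, and it preserves regular families. Iterating \eqref{volt}, we find
\[
\Big|(\varphi,\Delta_r)-\sum_{k=0}^n(Q_{r,k}\varphi,\Delta_0)\Big|\le\frac{(C_Rr)^{n+1}}{(n+1)!}\,\|\varphi\|\sup_s\varrho(\mu_s,\nu_s).
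\]
It remains to let $n\to\infty$.
\end{proof}

\begin{proposition}\label{reg}
Assume {\rm(H.1)} and {\rm(H.2)}.

{\rm i)} We have $V\in\cC^{0,2}$, and $V(t,\cdot,\cdot)$ satisfies {\rm(H.2)} with constants independent of $t$.

{\rm ii)} If $a,b,\Phi\in\cC^2_b$, then $V$ and its derivatives \eqref{four} are bounded.

{\rm iii)} Suppose, in addition to {\rm ii)}, that $\omega$ is a modulus and that $[F(\cdot,\mu)]_\omega+[\delta F(x,\mu)]_\omega$ is bounded in $(x,\mu)$ for $F=a,b,\Phi$. Then the same holds for $F=V(t,\cdot,\cdot)$, uniformly in $t$.
\end{proposition}

\begin{proof}
i) Joint continuity can be tested along convergent sequences, so we may let all parameters vary in compact sets. Put $\phi=\Phi(\cdot,\mu_\tau)$. By Theorem \ref{wp} and (H.2), this is a regular family indexed by $(t,\mu)$. By Proposition \ref{lin}, so is $V(t,\cdot,\mu)=P^\mu_{0,\tau}\phi$, and $\|V(t,\cdot,\mu)\|\le C_R$ on $\cP_2^R$. This settles the derivatives in $x$.

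Now let $\mu,\nu\in\cP_2^R$, and let $\pi_s$ be the law of $X^{0,x,\nu}_s$. It depends continuously on $(s,x,\nu)$, and $M(\pi_s)\le C_R\jb x^2$ by \eqref{mom}. We have
\[
V(t,x,\nu)-V(t,x,\mu)=\big(\Phi(\cdot,\nu_\tau)-\Phi(\cdot,\mu_\tau),\pi_\tau\big)+\big[(\phi,\pi_\tau)-P^\mu_{0,\tau}\phi(x)\big].
\]
We apply \eqref{twopoint} to the first term and \eqref{duality} to the second. The right-hand side becomes $(g,\Delta_\tau)+\int_0^\tau(h_s,\Delta_s)ds$, where
\[
g=\int\delta\Phi(z,\mu_\tau,\nu_\tau)\,\pi_\tau(dz),\qquad h_s=\cK(\mu_s,\nu_s,\pi_s)P^\mu_{s,\tau}\phi .
\]
By (F), $g$ and $h_s$ are regular families in $(s,t,x,\mu,\nu)$, and their norms are at most $C_R\jb x^2$. Lemma \ref{res} now gives the exact formula
\begin{equation}\label{exact}
V(t,x,\nu)-V(t,x,\mu)=(w_{t,x,\mu,\nu},\nu-\mu),\qquad w_{t,x,\mu,\nu}=Q_\tau g+\int_0^\tau Q_sh_s\,ds .
\end{equation}
The family $w$ is regular, and $\|w_{t,x,\mu,\nu}\|\le C_R\jb x^2$. By Lemma \ref{flat} ii), $V$ is differentiable in $\mu$, with
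\[
\partial_\mu V(t,x,\mu,y)=Dw_{t,x,\mu,\mu}(y),\qquad\partial_y\partial_\mu V(t,x,\mu,y)=D^2w_{t,x,\mu,\mu}(y).
\]
These functions are jointly continuous and satisfy the required bounds.

ii) Take $\theta=0$. The constant in (L) is now independent of $R$. Moreover, $\|\cK(\mu,\nu,\pi)\varphi\|\le C\|\varphi\|$ and $\|\phi\|+\|g\|\le C$ for all values of the parameters. So the bounds for $Q_r$, $V$ and $w$ do not depend on $R$ or $x$.

iii) The operators $P^\mu_{s,r}$ are uniformly bounded for the norm $\|\cdot\|+[\,\cdot\,]_\omega$, by Proposition \ref{lin} iii). So are the operators $\cK$, by their definition, and hence the $Q_r$. The functions $\phi$ and $g$ are bounded in this norm. Therefore $P^\mu_{0,\tau}\phi$ and $w$ are bounded in it too.
\end{proof}

\section{It\^o formula and the associated PDE}

For $U\in\cC^{0,2}$ we denote the nonlocal term of \eqref{pde} by
\[
\cA U(t,x,\mu)=\int\Big(b(y,\mu)\cdot\partial_\mu U(t,x,\mu,y)+\tfrac12a(y,\mu):\partial_y\partial_\mu U(t,x,\mu,y)\Big)\mu(dy),
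\]
and we let $L_\mu$ act on the variable $x$. A \emph{classical solution} is a function $U\in\cC^{1,2}$ which satisfies \eqref{pde} at every point. We say that $U$ has \emph{polynomial growth} if for every $R$ there are $C$ and $k$ with $|U|\le C\jb x^k$ on $[0,T]\times\R^d\times\cP_2^R$.

The following It\^o formula is a variant of those in \cite{BLPR,CCD}. We state it without (H.1), for later use in the counterexamples.

\begin{proposition}\label{ito}
Let $a,b$ be continuous and satisfy \eqref{growth}, and let $\sigma$ be any Borel function with $\sigma\sigma^*=a$. Let $X$ be a weak solution of \eqref{sde1} with $E[\sup_s|X_s|^2]<\infty$, put $m_s=P_{X_s}$, and let $Y$ be a weak solution of the corresponding equation \eqref{sde2}.

{\rm i)} If $U\in\cC^{0,2}$, then $\cA U$ is continuous, and for $s\in[t,T)$ and $z\in\R^d$,
\[
\lim_{h\downarrow0}\frac{U(s+h,z,m_{s+h})-U(s+h,z,m_s)}h=\cA U(s,z,m_s).
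\]

{\rm ii)} If $U\in\cC^{1,2}$, then
\[
dU(s,Y_s,m_s)=(\partial_s+L_{m_s}+\cA)U(s,Y_s,m_s)\,ds+\partial_xU(s,Y_s,m_s)\cdot\sigma(Y_s,m_s)\,dB_s .
\]

{\rm iii)} If $U$ is a classical solution of polynomial growth, then $U(t,x,m_t)=E[\Phi(Y_T,m_T)]$.
\end{proposition}

\begin{proof}
The continuity of $\cA U$ follows from (F), \eqref{growth} and Definition \ref{class} ii). The function $\varphi_h=\delta U(s+h,z,m_s,m_{s+h})$ has a bounded continuous Hessian. By \eqref{twopoint} and the classical It\^o formula, the numerator in i) equals
\[
(\varphi_h,m_{s+h}-m_s)=\int_s^{s+h}(L_{m_q}\varphi_h,m_q)\,dq .
\]
By (F), the integrand is continuous in $(h,q)$, and its value at $(0,s)$ is $\cA U(s,z,m_s)$. This proves i).

If $U\in\cC^{1,2}$, it follows that the continuous function $\Psi(s,z)=U(s,z,m_s)$ has the continuous right derivative $(\partial_s+\cA)U(s,z,m_s)$ in $s$. Hence $\Psi$ is of class $C^{1,2}$, and ii) is the classical formula for $\Psi(s,Y_s)$.

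In the situation of iii), $\Psi(s,Y_s)$ is a local martingale. It is dominated by $C\sup_s\jb{Y_s}^k$, which is integrable by \eqref{growth}. So it is a martingale.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume {\rm(H.1)} and {\rm(H.2)}, with the same $\theta\in\{0,1\}$. Then the function $V$ defined by \eqref{defV} belongs to $\cC^{1,2}$, and it is the unique classical solution of \eqref{pde} of polynomial growth. The functions $V(t,\cdot,\cdot)$ satisfy {\rm(H.2)}, uniformly in $t$.

In particular, this applies to all $a,b,\Phi\in\cC^2_b$ with $a\ge0$. In that case $V$, $\partial_tV$, $\partial_xV$, $\partial_x^2V$, $\partial_\mu V$ and $\partial_y\partial_\mu V$ are bounded and continuous.
\end{theorem}

\begin{proof}
By Proposition \ref{reg}, $V\in\cC^{0,2}$ and $V$ has polynomial growth. Clearly $V(T,\cdot,\cdot)=\Phi$. Fix $(t,x,\mu)$ with $t<T$. By \eqref{flow} and Proposition \ref{lin} i),
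\[
\lim_{h\downarrow0}\frac{V(t+h,x,S_h\mu)-V(t,x,\mu)}h=-L_\mu V(t,x,\mu).
\]
By Proposition \ref{ito} i),
\[
\lim_{h\downarrow0}\frac{V(t+h,x,S_h\mu)-V(t+h,x,\mu)}h=\cA V(t,x,\mu).
\]
Subtracting, we see that $V(\cdot,x,\mu)$ has the right derivative $-(L_\mu+\cA)V$. This function is continuous on $[0,T]\times\R^d\times\cP_2$. Hence $V\in\cC^{1,2}$, and \eqref{pde} holds.

Uniqueness follows from Proposition \ref{ito} iii). The bounds are those of Proposition \ref{reg}, and in the bounded case the bound for $\partial_tV$ comes from the equation.
\end{proof}

\begin{remark}\label{factor}
By Proposition \ref{ito} iii), weak solutions of \eqref{sde1} and \eqref{sde2} for any other factor $\sigma$ of $a$ lead to the same function $V$. Thus, under the assumptions of \cite{BLPR}, $V$ is the value function of that paper.

Proposition \ref{reg} iii) shows in addition that, for bounded data, every modulus of continuity of $\partial_x^2(a,b,\Phi)$ in $x$ and of $\partial_y\partial_\mu(a,b,\Phi)$ in $y$ is inherited by $V$, up to a constant factor. This covers the whole range from uniform continuity to Lipschitz continuity.
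\end{remark}

\section{Optimality of the assumptions}\label{sec:opt}

A classical solution can only exist if $\Phi\in\cC^2$. Particular coefficients, such as elliptic ones, may be rougher than $\cC^2$. But the next proposition shows that no weaker regularity condition on $a$ or on $b$ suffices in general.

\begin{proposition}
Let $g\ge0$ be a bounded continuous function on $\R^d\times\cP_2(\R^d)$. Write the points of $\R^{d+1}$ as $x=(x',z)$, let $\mu'$ be the $x'$-marginal of $\mu\in\cP_2(\R^{d+1})$, and let $e$ be the last basis vector. Consider either of the following sets of data:
\[
{\rm a)}\ \ a=g(x',\mu')\,e\otimes e,\ \ b=0,\ \ \Phi=\cos z;\qquad\qquad{\rm b)}\ \ a=0,\ \ b=g(x',\mu')\,e,\ \ \Phi=z .
\]
If \eqref{pde} has a classical solution of polynomial growth, then $g\in\cC^2$.
\end{proposition}

\begin{proof}
In both cases $x'$ and $\mu'$ stay constant, so \eqref{sde1} and \eqref{sde2} can be solved explicitly. By Proposition \ref{ito} iii), the solution $U$ equals $e^{-(T-t)g(x',\mu')/2}\cos z$ in case a), and $z+(T-t)g(x',\mu')$ in case b). The function $F(x',\mu')=U(0,(x',0),\mu'\otimes\delta_0)$ belongs to $\cC^2$. In case a), $F$ is bounded away from zero and $g=-\frac2T\log F$. In case b), $g=F/T$.
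\end{proof}

Below order two, the SDE itself may be ill-posed. The next example should be compared with Example \ref{exs} b), where the same power stands outside the integral. For non-uniqueness caused by the dependence on the law, see also \cite{Sc,MRS,BNP}. In the sequel $N$ is a standard normal variable.

\begin{example}
Let $d=1$, $b=0$, $\Phi=\cos x$ and $a(\mu)=\int|\sin y|^\gamma\mu(dy)$ with $1<\gamma<2$. Then $\partial_\mu a$ is bounded and H\"older continuous in $y$, with exponent $\gamma-1$.

The function $H(r)=E|\sin(\sqrt rN)|^\gamma$ is continuous, bounded, and positive for $r>0$. As $r\downarrow0$ we have $H(r)\sim r^{\gamma/2}E|N|^\gamma$, so $1/H$ is integrable near zero. Therefore the equation $A'=H(A)$, $A(0)=0$, has a solution which is positive on $(0,T]$, besides $A\equiv0$. For each of the two, $X_s=\int_0^s\sqrt{H(A(q))}\,dB_q$ is centred normal with variance $A(s)$. It thus solves \eqref{sde1} and \eqref{sde2} with $t=0$ and $\xi=x=0$.

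Hence uniqueness in law fails. Moreover, \eqref{pde} has no classical solution of polynomial growth, because Proposition \ref{ito} iii) would give $U(0,0,\delta_0)=e^{-A(T)/2}$ for both choices of $A$.
\end{example}

One might hope to keep the whole regularity of $V$ obtained in \cite{BLPR} by imposing the assumptions of that paper on $a$ instead of $\sigma$. This is not possible.

\begin{example}
Let $d=2$, $b=0$ and $a=g(\mu)\,e_2\otimes e_2$, where $g(\mu)=\int\sin^2y_1\,\mu(dy)$. Let $\Phi=f(x_2)$, where $f\in C^2(\R)$ has compact support, $f''$ is Lipschitz, and $f''(z)=|z|$ near zero. All derivatives of $a$, $b$ and $\Phi$ in $(x,\mu)$ up to order two are bounded and Lipschitz.

The first coordinate does not move, so with $\tau=T-t>0$ we have $V=E[f(x_2+\sqrt{\tau g(\mu)}\,N)]$ and
\[
\partial_\mu V(t,x,\mu,y)=\frac\tau2\,E\big[f''\big(x_2+\sqrt{\tau g(\mu)}\,N\big)\big]\sin(2y_1)\,e_1 .
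\]
Fix $y$ with $\sin2y_1\ne0$. For $\mu=\delta_0$ and small $x_2$, this is a nonzero multiple of $|x_2|$. For $x=0$ and $\mu=\delta_{he_1}$, it is a nonzero multiple of $|h|$, up to $o(h)$. So neither $\partial_x\partial_\mu V$ nor $\partial_\mu^2V$ exists at $(x,\mu)=(0,\delta_0)$. Nevertheless $V$ is a classical solution, by Theorem \ref{main}.
\end{example}

Finally, the global bounds on the derivatives cannot simply be omitted, even without dependence on the law. Hairer, Hutzenthaler and Jentzen \cite[Theorem 1.1]{HHJ} construct a bounded $C^\infty$ drift, a constant matrix $a\ge0$ and a function $\Phi\in C_c^\infty$ for which the Kolmogorov equation has no bounded classical solution.

\end{document}
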